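# A short proof that the symmetrized determinant is multiplicative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman proved that his symmetrized determinant of odd-class elliptic operators on an odd-dimensional manifold is multiplicative up to sign. We give a short proof of the full theorem. The square of the symmetrized determinant of $A$ is the ordinary zeta determinant of $A\oplus(-1)^{\operatorname{ord}A}A$. For operators with the symmetry of this double, the function $\operatorname{Tr}(A^uC^s)$ is holomorphic at $(u,s)=(0,0)$, and multiplicativity follows by restricting it to the two axes. The proof uses neither the multiplicative anomaly formula nor any theorem about the noncommutative residue.

## 1. Introduction

### Definitions and statement

Let $M$ be a closed manifold of odd dimension $d$, and let $E$ be a complex vector bundle over $M$. For a classical pseudodifferential operator $P$ of order $\mu$, let $\sigma_j(P)$ denote the component of its local symbol that is homogeneous of degree $\mu-j$. The order is part of the data, and $\sigma_0(P)$ may vanish. The operator is of *odd class* if $\mu\in\mathbb Z$ and
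$$\sigma_j(P)(x,-\xi)=(-1)^{\mu-j}\sigma_j(P)(x,\xi)\qquad(j\ge0).$$
An *odd-class logarithmic operator* has as its symbol $\gamma\log|\xi|$, with $\gamma\in\mathbb C$, plus an odd-class symbol.

Let $P$ have positive real order. An angle $\theta\in\mathbb R$ is *principal* for $P$ if $\sigma_0(P)(x,\xi)$, $\xi\neq0$, has no eigenvalue on the ray $e^{i\theta}[0,\infty)$. It is an *Agmon angle* if, in addition, $P$ has no eigenvalue there. The complex powers $P_\theta^s$ are then defined using $\theta-2\pi<\arg\lambda<\theta$, and
$$\log_\theta P=\partial_sP^s_\theta\big|_{s=0},\qquad \zeta_P(s)=\operatorname{Tr}P_\theta^s,\qquad \operatorname{Det}_\theta P=\exp\zeta_P'(0).$$
Traces are always continued analytically from the region where the order has very negative real part. If $P$ is invertible and $\theta$ is only principal, we follow [B] and form these objects with the Agmon angle $\theta+\varepsilon$, for small $\varepsilon>0$.

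A *weight* is an odd-class operator $Q$ of order $q>0$, together with Agmon angles $\phi$ and $\phi-q\pi$. Let $X$ be an odd-class logarithmic operator, and let $A$ be an invertible odd-class operator of order $a>0$ with principal angle $\theta$. Braverman defines
$$\operatorname{Tr}^{\rm sym}X=\tfrac12\,\mathrm{f.p.}_{s=0}\operatorname{Tr}\big(X(Q_\phi^s+Q^s_{\phi-q\pi})\big),$$
$$\operatorname{Det}^{\rm sym}_\theta A=\exp\big(\tfrac12\operatorname{Tr}^{\rm sym}L_A\big),\qquad L_A=\log_\theta A+\log_{\theta-a\pi}A,$$
where f.p. is the constant term of the Laurent series.

The definition allows any weight. We use $Q=\Delta:=1+\nabla^*\nabla$ and $\phi=\pi$, for some choice of metrics and connection. Section 6 deduces the result for every other weight, so we do not rely on Braverman's proof that the weight is irrelevant.

**Theorem A** (Braverman [B, Theorem 5.1]). *Let $A,B$ be invertible odd-class operators on $E$ of positive integer orders, with principal angles $\theta_A,\theta_B$. Suppose that $\alpha:[0,1]\to\mathbb R$ is continuous, that $\alpha(0)=\theta_B$, and that $\alpha(t)$ is principal for $A^t_{\theta_A}B$ for every $t$. Then*
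$$\operatorname{Det}^{\rm sym}_{\alpha(1)}AB=\pm\operatorname{Det}^{\rm sym}_{\theta_A}A\cdot\operatorname{Det}^{\rm sym}_{\theta_B}B.$$

### Previous work

Kontsevich and Vishik [KV, Theorem 4.1] proved that the zeta determinant is multiplicative on odd-class operators of even order that are close to positive ones. Braverman's proof of Theorem A uses three substantial results:

- the multiplicative anomaly formula of Kontsevich–Vishik and Okikiolu [KV, Ok];
- Okikiolu's residue formula for a change of weight [Ok];
- Wodzicki's theorem that the residue of a pseudodifferential projection vanishes [W].

He then cancels two anomalies against each other by analysing the symbols of logarithms.

Paycha [P] identified $\operatorname{Tr}^{\rm sym}$ on classical odd-class operators with the canonical trace. Ouedraogo [Ou] described $\operatorname{Det}^{\rm sym}$ through the canonical trace extended to odd-class log-polyhomogeneous operators, and derived multiplicativity from the cyclicity of that extension. This is the simplest earlier approach that I know (I describe [Ou] from memory). Ouedraogo and Paycha [OP] gave another derivation of the general anomaly formula, using residues and defect formulas for regularized traces.

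### What is new

The contribution is a proof that needs none of these results. Its only analytic inputs are the symbol calculus and Seeley's complex powers. It has two steps.

1. We define *$J$-even* operators and prove that the ordinary zeta determinant is exactly multiplicative on them, for arbitrary positive real orders (Theorem B). The class contains the whole path $A^tB$, so there is no anomaly to compute or cancel.
2. The doubling $\widehat A=A\oplus(-1)^aA$ preserves products, takes odd-class operators to $J$-even ones, and satisfies $(\operatorname{Det}^{\rm sym}_\theta A)^2=\operatorname{Det}_\theta\widehat A$.

The proof occupies Sections 3–5. Section 6 also gives a short proof of the other principal result of [B], that $\operatorname{Tr}^{\rm sym}$ vanishes on commutators.

Several ingredients are borrowed. The variation formula goes back to Ray and Singer [RS], and the path $A^tB$ is used in [KV]. Formula (4) is the usual finite-part computation, and the parity argument for $J=1$ is familiar from [KV, G]. Traces with several complex parameters appear, for other purposes, in [MN]. The doubling is a reformulation of Braverman's pairing of the cuts $\theta$ and $\theta-a\pi$.

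## 2. Standard facts on complex powers

We use *holomorphic families* $F(z)$, $z\in\mathbb C^k$, of classical operators of affine order $\mu(z)$, in the usual sense. The components $\sigma_j(F(z))$ and the kernel off the diagonal are holomorphic in $z$. The remainder after $N$ terms is locally holomorphic with values in the symbol class $S^\nu$, for $\nu>\operatorname{Re}\mu-N$. Products of holomorphic families are holomorphic, and
$$\sigma_n(PP')=\sum_{j+k+|\beta|=n}\frac1{\beta!}\,\partial_\xi^\beta\sigma_j(P)\,D_x^\beta\sigma_k(P').\tag{1}$$

**(F1) Seeley's theorem** ([Se]; see also [Sh, Ch. II] and [KV, §2]). If $P$ has order $p>0$ and Agmon angle $\theta$, then $P^s_\theta$ is a holomorphic family of order $ps$. For $\operatorname{Re}s<0$ and $|\xi|\ge1$,
$$\sigma_n(P_\theta^s)=\frac i{2\pi}\int_\Gamma\lambda^s\,r_n(x,\xi,\lambda)\,d\lambda .$$
Here $\Gamma$ runs in along the ray, clockwise around a small circle about $0$, and out along the ray, and
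$$r_0=(\sigma_0(P)-\lambda)^{-1},\qquad r_n=-r_0\sum_{\substack{j+k+|\beta|=n\\k<n}}\frac1{\beta!}\,\partial_\xi^\beta\sigma_j(P)\,D_x^\beta r_k.\tag{2}$$

**(F2) Moving the cut.** If $P$ is invertible, then $\operatorname{Det}_\theta P$ is constant on every interval of principal angles. Indeed, for $\operatorname{Re}s\ll0$ we have $\zeta_P(s)=\sum\lambda^s$, summed over the eigenvalues. Moving the cut through principal angles crosses finitely many eigenvalues. Each changes $\zeta_P(s)$ by $\pm(e^{2\pi is}-1)\lambda^s$, and hence changes $\zeta_P'(0)$ by $\pm2\pi i$.

**(F3) Dependence on a parameter.** Let $A,B$ be invertible elliptic operators of positive real orders, with an Agmon angle fixed for $A$. Put $C_t=A^tB$ for $t\in[0,1]$. An Agmon angle for $C_{t_0}$ remains an Agmon angle for $t$ near $t_0$, and the symbol estimates for $C_t^s$ are uniform in such $t$. For $\operatorname{Re}s\ll0$, the function $\operatorname{Tr}C_t^s$ is $C^1$ in $t$, and
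$$\partial_t\operatorname{Tr}C_t^s=s\operatorname{Tr}(\dot C_tC_t^{s-1})=s\operatorname{Tr}\big((\log A)\,C_t^s\big).\tag{3}$$
This is Seeley's construction with a parameter, together with differentiation of a convergent trace. Because the order of $C_t$ varies, the routine verification is included in the appendix.

## 3. $J$-even operators

Let $V$ be a vector bundle over $M$ with an endomorphism $J$ such that $J^2=1$. Fix a finite atlas with local frames in which $J$ is constant. A classical operator $P$ on $V$, of any complex order, is **$J$-even** if
$$\sigma_j(P)(x,-\xi)=(-1)^j\,J\,\sigma_j(P)(x,\xi)\,J\qquad(j\ge0).$$
For $J=1$ and even integer order, this is the odd-class condition.

**Lemma 1.** *Products and complex powers of $J$-even operators are $J$-even.*

*Proof.* Each $\xi$-derivative reverses parity. So under $\xi\mapsto-\xi$, every term of (1) is conjugated by $J$ and multiplied by $(-1)^{j+k+|\beta|}=(-1)^n$. The same count in (2) gives $r_n(x,-\xi,\lambda)=(-1)^nJr_n(x,\xi,\lambda)J$ by induction. Now integrate over $\Gamma$ and continue analytically in $s$. ∎

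**Lemma 2.** *Let $F(z)$ be a holomorphic family of $J$-even operators of nonconstant affine order $\mu(z)$. Then $\operatorname{Tr}F(z)$ extends holomorphically to the set where $\mu(z)$ is not an odd integer. Its value at such a point depends only on $F(z)$ and $\mu(z)$, and it is zero if $F(z)=1$ and $\mu(z)=0$.*

*Proof.* Choose smooth functions $\varphi_k$, supported in the charts, with $\sum\varphi_k^2=1$. Write $\sigma$ for the complete symbol and put
$$f(z,\xi)=(2\pi)^{-d}\sum_k\int\operatorname{tr}\sigma\big(\varphi_kF(z)\varphi_k\big)(x,\xi)\,dx.$$
This is a scalar classical symbol on $\mathbb R^d$, with components $f_j$ of degree $\mu-j$. For $\operatorname{Re}\mu<-d$ we have $\operatorname{Tr}F(z)=\int f\,d\xi$. Polar coordinates then give, for every $N$,
$$\operatorname{Tr}F(z)=\int_{|\xi|\le1}f+\int_{|\xi|\ge1}\Big(f-\sum_{j<N}f_j\Big)-\sum_{j<N}\frac1{\mu(z)-j+d}\int_{|\xi|=1}f_j.\tag{4}$$
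The first two terms are holomorphic for $\operatorname{Re}\mu<N-d$. Thus (4) gives a meromorphic continuation for any holomorphic family, $J$-even or not.

By Lemma 1, $\varphi_kF\varphi_k$ is $J$-even, so $f_j(z,-\xi)=(-1)^jf_j(z,\xi)$. The sphere integrals with $j$ odd therefore vanish identically. The remaining denominators vanish only when $\mu=j-d$ with $j$ even, and such a $\mu$ is odd.

The resulting formula involves only $F(z)$ and $\mu(z)$. If $F(z)=1$ and $\mu(z)=0$, then $f=f_0$ is constant, and (4) equals $f_0\,(\operatorname{vol}B^d-\operatorname{vol}S^{d-1}/d)=0$. ∎

## 4. Multiplicativity for $J$-even operators

**Theorem B.** *Let $A,B$ be invertible $J$-even operators of positive real orders $a,b$, and let $\theta_A$ be principal for $A$. Suppose that $\alpha:[0,1]\to\mathbb R$ is continuous and that $\alpha(t)$ is principal for $C_t=A^t_{\theta_A}B$ for every $t$. Then*
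$$\operatorname{Det}_{\alpha(1)}AB=\operatorname{Det}_{\theta_A}A\cdot\operatorname{Det}_{\alpha(0)}B.$$

*Proof.* It suffices to show that $e^{-t\zeta_A'(0)}\operatorname{Det}_{\alpha(t)}C_t$ is locally constant on $[0,1]$.

Fix $t_0$. Choose a compact interval $U$ of principal angles for $C_{t_0}$ with $\alpha(t_0)$ in its interior, and choose an Agmon angle $\theta\in U$. For $t$ in a small interval $I$ around $t_0$, the angles in $U$ remain principal, $\alpha(t)\in U$, and (F3) applies. Form $C_t^s$ and $\zeta_t(s)=\operatorname{Tr}C_t^s$ with the fixed cut $\theta$. By (F2), $\operatorname{Det}_{\alpha(t)}C_t=\exp\zeta_t'(0)$.

Put
$$Z_t(u,s)=\operatorname{Tr}(A^uC_t^s),\qquad g_t(s)=\partial_uZ_t(0,s).$$
By Lemmas 1 and 2, $Z_t$ is holomorphic wherever $au+(at+b)s$ is not an odd integer. In particular, it is holomorphic at the origin. Since $Z_t(u,0)=\zeta_A(u)$, we get
$$g_t(0)=\zeta_A'(0).\tag{5}$$
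For $\operatorname{Re}s\ll0$ we have $g_t(s)=\operatorname{Tr}((\log A)C_t^s)$, so (3) gives
$$\zeta_t(s)-\zeta_{t_0}(s)=s\int_{t_0}^tg_\tau(s)\,d\tau.\tag{6}$$

This identity continues to the connected domain $\Omega=\mathbb C\setminus\{s\in\mathbb R:|s|\ge1/(a+b)\}$. Indeed, each $\zeta_\tau$ and $g_\tau$ is holomorphic on $\Omega$. By (4), (F3) and Cauchy's estimate in $u$, the functions $g_\tau$ are bounded on compact subsets of $\Omega$, uniformly in $\tau\in I$. They are continuous in $\tau$ for $\operatorname{Re}s\ll0$, hence on all of $\Omega$ by Vitali's theorem. So the integral in (6) is holomorphic on $\Omega$.

Differentiating (6) at $s=0$ and using (5), we obtain
$$\zeta_t'(0)-\zeta_{t_0}'(0)=(t-t_0)\,\zeta_A'(0),$$
as required. ∎

## 5. Doubling, and the proof of Theorem A

Let $V=E\oplus E$, and let $J$ interchange the two summands. For an odd-class operator $A$ of order $a$ on $E$, put
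$$\widehat A=A\oplus(-1)^aA.$$
Clearly $\widehat{AB}=\widehat A\widehat B$. The operator $\widehat A$ is of odd class and satisfies $J\widehat AJ=(-1)^a\widehat A$, so it is $J$-even.

Any $J$-even block-diagonal operator $P\oplus P'$ of positive order has the same principal angles as $P$, because $\sigma_0(P')(x,\xi)=\sigma_0(P)(x,-\xi)$.

**Lemma 3.** *If $A$ is an invertible odd-class operator of order $a>0$ with principal angle $\theta$, then*
$$(\operatorname{Det}^{\rm sym}_\theta A)^2=\operatorname{Det}_\theta\widehat A.$$

*Proof.* Rotating the spectral plane by $a\pi$ gives
$$\widehat A^{\,u}_\theta=A_\theta^u\oplus e^{i\pi au}A^u_{\theta-a\pi}.\tag{7}$$
By Lemmas 1 and 2, $W(u,s)=\operatorname{Tr}(\widehat A^{\,u}\widehat\Delta^s)$ is holomorphic at the origin, and $W(u,0)=\zeta_{\widehat A}(u)$. By (7),
$$\partial_uW(0,s)=\operatorname{Tr}(L_A\Delta^s)+i\pi a\operatorname{Tr}\Delta^s.$$
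The last term is regular and zero at $s=0$, by Lemma 2 with $J=1$. Hence $\operatorname{Tr}(L_A\Delta^s)$ is regular at $0$, with value $\zeta'_{\widehat A}(0)$. Since $\Delta^s_{-\pi}=e^{-2\pi is}\Delta^s_\pi$, this value is $\operatorname{Tr}^{\rm sym}L_A$. Now exponentiate. ∎

*Proof of Theorem A.* The operator $\widehat A^{\,t}_{\theta_A}\widehat B$ is $J$-even and block-diagonal, with first block $A^t_{\theta_A}B$. Thus $\alpha(t)$ is principal for it, and Theorem B gives
$$\operatorname{Det}_{\alpha(1)}\widehat{AB}=\operatorname{Det}_{\theta_A}\widehat A\cdot\operatorname{Det}_{\theta_B}\widehat B.$$
By Lemma 3, this is the square of the required identity. ∎

## 6. Other weights, and the trace property

**Other weights.** We first check that, for a *classical* odd-class operator $X$, the number $\operatorname{Tr}^{\rm sym}X$ does not depend on the weight $Q$.

Regard $X$ as having even order $2n\ge0$. Apply (4) to $XQ_\phi^s$ and to $XQ^s_{\phi-q\pi}$. The only term that could be singular at $s=0$ has $j=2n+d$. Its numerator vanishes at $s=0$, because $j$ is odd and both families equal $X$ there. So both traces are regular at $0$, and (7) gives
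$$2\operatorname{Tr}^{\rm sym}X=\operatorname{Tr}\big((X\oplus X)\,\widehat Q_\phi^{\,s}\big)\big|_{s=0}.$$
By Lemma 2, the right side does not depend on $Q$.

Next, let $F(u)$ be the sum of the two blocks in (7). It is $1$-even, and $F(0)=2$. Differentiate
$$\sigma_j(F(u))(x,\xi)=|\xi|^{au-j}\sigma_j(F(u))(x,\xi/|\xi|)$$
at $u=0$. This shows that $F'(0)=L_A+i\pi a$ is odd-class logarithmic with $\gamma=2a$. Consequently $L_{AB}-L_A-L_B$ is classical and of odd class. The ratio
$$\frac{\operatorname{Det}^{\rm sym}AB}{\operatorname{Det}^{\rm sym}A\,\operatorname{Det}^{\rm sym}B}=\exp\big(\tfrac12\operatorname{Tr}^{\rm sym}(L_{AB}-L_A-L_B)\big)$$
is therefore the same for all weights, and Theorem A holds for each of them.

**Theorem C** (Braverman [B, §3]). *If $X,Y$ are odd-class logarithmic operators, then $\operatorname{Tr}^{\rm sym}[X,Y]=0$.*

*Proof.* The function $\log|\xi|$ is scalar and independent of $x$, so it enters the symbol of $[X,Y]$ only through its $\xi$-derivatives. These are homogeneous and of odd class. Hence $[X,Y]$ is classical and of odd class, and we may use the weight $\Delta$.

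As above, $\log\Delta$ is odd-class logarithmic with $\gamma=2$. So $X=c\log\Delta+X_0$, where $c\in\mathbb C$ and $X_0$ is classical of odd class. Thus $X=F'(0)$ for the $1$-even family $F(u)=(c+uX_0)\Delta^u$, whose order we take to be $2n+2u$ with $n$ a large integer. Write $Y=G'(0)$ in the same way.

By Lemma 2,
$$H(u,v,s)=\operatorname{Tr}\big([F(u),G(v)]\,\Delta^s\big)$$
is holomorphic at the origin. The function $H(u,v,0)$ vanishes for $\operatorname{Re}u,\operatorname{Re}v\ll0$, and hence identically. Therefore $\operatorname{Tr}([X,Y]\Delta^s)=\partial_u\partial_vH(0,0,s)$ is regular and zero at $s=0$. ∎

## Appendix. Verification of (F3)

Neither parity nor the oddness of $d$ is used here. Let $\Psi^\nu$ denote the operators with symbols in $S^\nu$. Put $c(t)=at+b$ and $K_t=C_t^{-1}=B^{-1}A^{-t}$. By (F1), $K_t$ is a $C^1$ function of $t\in[0,1]$ with values in $\Psi^{-b/2}$, and $\dot K_t=-K_t\log A$. All bounds below are uniform for $t$ near $t_0$ and $\lambda\in\Gamma$.

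**Uniformity.** The components of $C_t$ are continuous in $t$, and its remainder after $N$ terms is bounded in $S^{c(t)-N}$. If the circle in $\Gamma$ is small, compactness gives
$$\|r_0\|\le\text{const}\cdot(|\xi|^{c(t)}+|\lambda|)^{-1}\qquad(|\xi|\ge\tfrac12).$$
Let $\chi(\xi)$ be a smooth function that vanishes for $|\xi|\le\frac12$ and equals $1$ for $|\xi|\ge1$. By (2), $\lambda\chi r_j$ is bounded in $S^{-j}$.

Patch the local symbols $\chi\sum_{j<N}r_j-(1-\chi)\lambda^{-1}$ into the usual parametrix $G_t(\lambda)$. Then $\lambda G_t(\lambda)$ is bounded in $\Psi^0$. By the composition formula and (2),
$$(C_t-\lambda)G_t(\lambda)=1-R_t(\lambda),\qquad\text{with }\lambda R_t(\lambda)\text{ bounded in }\Psi^{c(t)-N}.$$

Take $N>a+b$. For large $\lambda$, the operator $C_t-\lambda$ is then surjective. It has index zero, so it is invertible. For bounded $\lambda$, invertibility follows from $C_t-\lambda=C_t(1-\lambda K_t)$ and the continuity of $K_t$. Thus the Agmon angle persists, and $(C_t-\lambda)^{-1}=O(|\lambda|^{-1})$ on each Sobolev space $H^m$. It follows that
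$$(C_t-\lambda)^{-1}-G_t(\lambda)=(C_t-\lambda)^{-1}R_t(\lambda)=O(|\lambda|^{-2})\quad\text{as a map }H^m\to H^{m+N-c(t)}.$$
Integrate against $\lambda^s$ over $\Gamma$. Since $N$ and $m$ are arbitrary, this gives the uniform symbol estimates for $\operatorname{Re}s<0$. For other $s$, use $C_t^s=C_t^nC_t^{s-n}$ with $n$ a large integer.

**Formula (3).** We omit the subscript $t$. From $(C-\lambda)^{-1}=K(1-\lambda K)^{-1}$ we get
$$\partial_t(C-\lambda)^{-1}=(1-\lambda K)^{-1}\dot K(1-\lambda K)^{-1}.$$
This is bounded on $\Gamma$, since $(1-\lambda K)^{-1}=1+\lambda(C-\lambda)^{-1}$. Hence $C^w$ is $C^1$ in operator norm for $\operatorname{Re}w<-1$. For an integer $n>2+2d/b$, both $K^n$ and $K^{n-2}$ are $C^1$ in trace norm. Put $s=w-n$. Cyclicity of the trace and integration by parts in $\lambda$ give
$$\begin{aligned}\partial_t\operatorname{Tr}(K^nC^w)&=n\operatorname{Tr}(\dot KC^{s+1})+\frac i{2\pi}\int_\Gamma\lambda^w\operatorname{Tr}\big(\dot KK^{n-2}(C-\lambda)^{-2}\big)\,d\lambda\\&=(n-w)\operatorname{Tr}(\dot KC^{s+1})=s\operatorname{Tr}\big((\log A)\,C^s\big).\end{aligned}$$
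This is (3). ∎
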